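\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\title{When quota is compatible with population monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A house of $h$ seats is divided among $n$ states. We determine all pairs $(n,h)$ for which some rule satisfies quota and population monotonicity, without assuming symmetry or homogeneity and without comparing different house sizes. Such a rule exists if and only if $n\le 3$, or $h\le 2$, or $(n,h)$ is one of seven exceptional pairs. In particular, none exists for four states and seven or more seats, which settles a question left open by Varshney. The conflict persists when every state is guaranteed a seat. In large houses, the smallest worst-case deviation from quota that a population monotone rule can achieve tends to $(n-1)/2$, a bound that Webster's rule meets.
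\end{abstract}

\section{Introduction}

To apportion a legislature is to divide its seats among states in proportion to their populations. Exact shares are rarely whole numbers, so they must be rounded. The choice of a rounding rule has been disputed in the United States since Hamilton and Jefferson proposed rival methods in 1792.

Two requirements are central to the axiomatic study of this problem. \emph{Quota} asks that each state receive its exact share, rounded up or down. \emph{Population monotonicity} asks that a growing state never lose a seat while a shrinking state gains one. Hamilton's rule meets the first and the divisor rules meet the second. The impossibility theorem of Balinski and Young \cite{BY} says that no method meets both when there are $n\ge4$ states and $h\ge n+3$ seats. Their framework, however, builds in regularity conditions such as symmetry and homogeneity. Symmetry is not innocuous here: a rule that outputs a single apportionment must sometimes treat equal states differently. It is therefore natural to ask what the two requirements imply by themselves.

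Our main result gives a complete answer. A rule satisfying both exists precisely when $n\le3$, or $h\le2$, or
\[
(n,h)\in\{(4,3),(4,4),(4,5),(4,6),(5,3),(5,4),(6,3)\}.
\]
In the remaining cases, even a weak form of population monotonicity conflicts with quota. In the listed cases, quota is compatible with a strong form that compares population ratios.

The closest work is that of G\"olz, Peters and Procaccia \cite{GPP} and of Varshney \cite{V}. The former remove the regularity conditions by using a fifth state. The latter obtains an impossibility for four states, but applies monotonicity across house sizes $3$, $5$, $8$ and $10$. Varshney leaves open the four-state problem in which every comparison is made at a common house size. We settle it for every house size. Our result also implies the four-state impossibility across house sizes, since a method defined for all house sizes can be restricted to seven seats.

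Our impossibility proof uses the two types of profile from the argument of Balinski and Young. In the first, a large state takes a seat that a small state might have had. In the second, it must give that seat up. The new step replaces symmetry by averaging. Population monotonicity gives each small state its own threshold against the large state. These thresholds may differ, but quota bounds their average from below and from above, and the two bounds are incompatible.

Varshney also notes that his result neither covers systems that guarantee a seat to every state nor measures how severe the violations are. We apply the thresholds to both questions. The impossibility survives any fixed minimum requirement once the house is large enough. Moreover, as the house grows, every population monotone rule misses some quota by at least $(n-1)/2-o(1)$ seats. Webster's rule is thus asymptotically optimal in the worst case among all population monotone rules.

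Section 2 presents the axioms and the rules we use. Section 3 states the main result. Section 4 treats minimum requirements and the size of the violations, and Section 5 concludes. The theorems are proved in the Appendix.

\section{Preliminaries}

\subsection{Apportionment problems}

Fix a set of states $N=\{1,\dots,n\}$, with $n\ge2$, and a house size $h\ge1$. A \textbf{profile} is a vector $p=(p_i)_{i\in N}$ of positive integers. We write $|p|=\sum_i p_i$, and call $q_i(p)=hp_i/|p|$ the \textbf{quota} of state $i$. For an integer $c\ge0$, let $\cP_c$ be the set of profiles in which every quota is at least $c$. Thus $\cP_0$ contains all profiles.

A \textbf{rule} on $\cP_c$ assigns to each $p\in\cP_c$ a vector $F(p)$ of non-negative integers with sum $h$. The domain is $\cP_0$ unless we say otherwise. A rule may depend on the names of the states and on the scale of the populations. In the axioms below, $p$ and $p'$ range over the domain, and $i$ and $j$ are distinct states.

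The first axiom bounds the rounding error. Its two halves are called \emph{lower quota} and \emph{upper quota}.

\textbf{Quota}: $\lfloor q_i(p)\rfloor\le F_i(p)\le\lceil q_i(p)\rceil$.

The second forbids a transfer from a strictly growing state to a strictly shrinking one.

\textbf{Population monotonicity}: If $p'_i>p_i$ and $p'_j<p_j$, then $F_i(p')\ge F_i(p)$ or $F_j(p')\le F_j(p)$.

The third is stronger, as it applies whenever $i$ has not fallen behind $j$ in relative terms.

\textbf{Relative population monotonicity}: If $p'_i/p'_j\ge p_i/p_j$, then $F_i(p')\ge F_i(p)$ or $F_j(p')\le F_j(p)$.

\subsection{Divisor rules}

Fix numbers $0<d_1<\dots<d_h$ and a linear order $\rhd$ on $N\times\{1,\dots,h\}$. The pair $(i,s)$ stands for the $s$-th seat of state $i$, and its priority at $p$ is $p_i/d_s$. The \textbf{divisor rule} defined by $d$ and $\rhd$ selects the $h$ pairs of highest priority, breaking ties by $\rhd$. If state $i$ receives $a_i$ seats, its selected pairs are $(i,1),\dots,(i,a_i)$.

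Let $x$ be the vector obtained by dividing $p$ by the lowest selected priority. With the conventions $d_0=0$ and $d_{h+1}=d_h$, we have
\begin{equation}\label{eq:scale}
x_i>0\quad\text{and}\quad d_{a_i}\le x_i\le d_{a_i+1}\qquad\text{for each } i\in N.
\end{equation}
For $0<\delta<1$, a divisor rule with $d_s=s-1+\delta$ is called \textbf{stationary} with parameter $\delta$. \textbf{Webster's rule} has $\delta=1/2$. The next lemma collects standard facts about these rules (see \cite{BY,Puk}).

\begin{lemma}\label{lem:divisor}
The following hold.
\begin{itemize}
\item[(i)] Every divisor rule satisfies relative population monotonicity.
\item[(ii)] If $F$ is stationary with parameter $\delta$ and $w=p_i/|p|$, then
\begin{align*}
q_i(p)-F_i(p)&\le(1-w)\delta+w(n-1)(1-\delta),\\
F_i(p)-q_i(p)&\le(1-w)(1-\delta)+w(n-1)\delta.
\end{align*}
In particular, Webster's rule satisfies quota when $n\le3$.
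\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $p'_i/p'_j\ge p_i/p_j$, that $s=F_i(p)>F_i(p')$, and that $t=F_j(p')>F_j(p)$. Then $(i,s)$ ranks above $(j,t)$ at $p$ and below it at $p'$. Hence $p_i/p_j\ge d_s/d_t\ge p'_i/p'_j$, so both inequalities are equalities. The two pairs are therefore tied at both profiles, and $\rhd$ ranks them in the same way at both, a contradiction.

(ii) Let $a=F(p)$ and $e_j=x_j-a_j$. By \eqref{eq:scale}, $\delta-1\le e_j\le\delta$. Since $q_i(p)=wh=x_i-w\sum_je_j$,
\[
q_i(p)-a_i=(1-w)e_i-w\sum_{j\ne i}e_j,
\]
which gives both bounds. For $\delta=1/2$ and $n\le3$, both are less than $1$ because $w<1$.
\end{proof}

\section{Benchmark analysis}

Our main result identifies the numbers of states and seats for which the axioms are compatible. The answer is the same for both forms of monotonicity.

\begin{theorem}\label{thm:main}
For $n\ge2$ and $h\ge1$, the following are equivalent.
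\begin{itemize}
\item[(a)] Some rule satisfies quota and population monotonicity.
\item[(b)] Some divisor rule satisfies quota and relative population monotonicity.
\item[(c)] Either $n\le3$, or $h\le2$, or $n=4$ and $h\le6$, or $n=5$ and $h\le4$, or $n=6$ and $h=3$.
\end{itemize}
\end{theorem}

The case $n=4$ answers the question in \cite{V}.

\begin{corollary}
With four states and a fixed house size $h$, quota and population monotonicity are compatible if and only if $h\le6$.
\end{corollary}

So for four states the bound $h\ge n+3$ of Balinski and Young is exact, and it needs no regularity condition. For five or more states the conflict starts earlier, and it is present whenever there are at least as many seats as states.

The first example shows why the classical two-profile argument is not enough without symmetry.

\begin{example}
Let $n=4$ and $h=7$. The profiles $p=(150,20,20,20)$ and $p'=(152,76,19,19)$ have quotas $(5,\frac23,\frac23,\frac23)$ and $(4,2,\frac12,\frac12)$. Under quota, state~1 grows and loses a seat from $p$ to $p'$. Some state has no seat at $p$, and one of the states of population $19$ has a seat at $p'$. If these are the same state, population monotonicity fails.

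A rule can keep them distinct, however. It may choose $(5,0,1,1)$ at $p$ and never give a seat to state~2 when its population is $19$. This avoids the violation even if the last three entries of $p'$ are permuted. Our proof handles such rules by giving the small states unequal populations that depend on the rule.
\end{example}

The second example concerns the last compatible house size for four states, where tie-breaking matters.

\begin{example}\label{ex:six}
Let $n=4$, $h=6$ and $d=(4,9,16,24,35,61)$. Let $\rhd$ begin with
\[
(1,1)\rhd(2,1)\rhd(4,4)\rhd(3,1)\rhd(1,4)\rhd(2,4)\rhd(3,4)\rhd(4,1),
\]
and continue arbitrarily. The Appendix shows that this divisor rule satisfies quota.

At $(6,1,1,1)$ the quotas are $(4,\frac23,\frac23,\frac23)$, so the fourth seat of state~1 must win a tie against a first seat. The rule chooses $(4,1,1,0)$. At $(6,4,1,1)$ the quotas are $(3,2,\frac12,\frac12)$, so that same seat must lose a tie against a first seat. The rule chooses $(3,2,1,0)$. The order $\rhd$ meets both demands by placing each fourth seat above exactly one of the first seats of the other states.
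\end{example}

\section{Applications and related work}

The thresholds behind Theorem~\ref{thm:main} also apply when states are guaranteed representation and when quota is required only approximately.

\subsection*{Minimum requirements}

Many constitutions guarantee each state $c$ seats. Quota then has to be adjusted for states whose quota is below $c$, and this can be done in several ways. On $\cP_c$ no adjustment is needed, since lower quota already delivers the guarantee. An impossibility on $\cP_c$ therefore covers every adjustment that leaves the axiom unchanged on these profiles.

\begin{theorem}\label{thm:min}
Let $n\ge4$, $c\ge0$ and $h\ge(n+5)c+7$. No rule on $\cP_c$ satisfies quota and population monotonicity.
\end{theorem}

With one guaranteed seat per state, the condition reads $h\ge n+12$. It covers four states with sixteen or more seats, as well as the $50$ states and $435$ seats of the United States House of Representatives.

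\subsection*{The size of the violations}

For a rule $F$, define its \textbf{excess} and its \textbf{shortfall} by
\[
E(F)=\sup_{p,\,i}\bigl(F_i(p)-q_i(p)\bigr),\qquad
S(F)=\sup_{p,\,i}\bigl(q_i(p)-F_i(p)\bigr),
\]
where $p$ ranges over the domain of $F$. Both are non-negative, as seats and quotas have the same sum. By Lemma~\ref{lem:divisor}(ii), a stationary rule with $1/n\le\delta\le1-1/n$ satisfies
\begin{equation}\label{eq:stat}
E(F)\le(n-1)\delta\quad\text{and}\quad S(F)\le(n-1)(1-\delta).
\end{equation}
In large houses, no population monotone rule can reduce the sum of these bounds by a fixed amount.

\begin{theorem}\label{thm:dev}
Let $n\ge3$, $c\ge0$ and $\varepsilon>0$. For all sufficiently large $h$, every population monotone rule $F$ on $\cP_c$ satisfies
\[
E(F)+S(F)\ge n-1-\varepsilon.
\]
\end{theorem}

Combining this with \eqref{eq:stat} for $\delta=1/2$ gives the following.

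\begin{corollary}
Let $n\ge3$. As $h\to\infty$, the infimum of $\sup_{p,i}|F_i(p)-q_i(p)|$ over all population monotone rules tends to $(n-1)/2$. Webster's rule stays within $(n-1)/2$ for every $h$.
\end{corollary}

\subsection*{Keeping one half of quota}

Jefferson's rule satisfies lower quota and Adams's rule satisfies upper quota \cite{BY}. Theorem~\ref{thm:dev} determines what it costs to insist on either half.

\begin{corollary}
Let $n\ge3$. As $h\to\infty$, the infimum of $E(F)$ over population monotone rules satisfying lower quota tends to $n-2$. The same holds for $S(F)$ under upper quota.
\end{corollary}

\begin{proof}
Lower quota gives $S(F)\le1$, so $E(F)\ge n-2-\varepsilon$ for large $h$. Now take the stationary rule with $\delta=(n-2)/(n-1)$. Lemma~\ref{lem:divisor}(ii) gives $q_i-F_i\le(1-w)\delta+w<1$, so it satisfies lower quota, and \eqref{eq:stat} gives $E(F)\le n-2$. For upper quota, exchange $E$ and $S$ and take $\delta=1/(n-1)$.
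\end{proof}

\section{Concluding Remarks}

We have determined exactly when quota and population monotonicity can be reconciled in a house of fixed size. Freedom from symmetry and homogeneity turns out to be of little use. Whenever some rule satisfies both axioms, a divisor rule with fixed tie-breaking does. When the axioms conflict and the house is large, Webster's rule is essentially as close to quota in the worst case as monotonicity allows.

Three questions remain. We do not claim that the bound on $h$ in Theorem~\ref{thm:min} is sharp for $c\ge1$. Theorem~\ref{thm:dev} is asymptotic and does not give the optimal deviation for each house size. Finally, our results concern worst cases and do not say how often violations occur, a question also raised in \cite{V}.

\section*{Appendix: Proofs of Theorems \ref{thm:main}, \ref{thm:min} and \ref{thm:dev}}

We first show how population monotonicity produces thresholds.

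\begin{lemma}\label{lem:threshold}
Let $F$ be a population monotone rule on $\cP_c$, and let $\cA\subseteq\cP_c$ be a set of profiles that all have $p_1=P$. For a state $j\ne1$ and integers $a$ and $m$, let
\[
t=\sup\{p_j:\ p\in\cA,\ F_1(p)\ge m,\ F_j(p)<a\},
\]
with $\sup\emptyset=0$.
\begin{itemize}
\item[(i)] If $p\in\cA$, $F_1(p)\ge m$ and $p_j>t$, then $F_j(p)\ge a$.
\item[(ii)] If $p\in\cP_c$, $p_1>P$, $F_1(p)<m$ and $p_j<t$, then $F_j(p)<a$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the definition of $t$. For (ii), choose $p^\circ\in\cA$ with $p^\circ_j>p_j$, $F_1(p^\circ)\ge m$ and $F_j(p^\circ)<a$. From $p^\circ$ to $p$, state~1 grows and loses a seat, while state $j$ shrinks. Hence $F_j(p)\le F_j(p^\circ)<a$.
\end{proof}

The next lemma contains all the impossibilities in Theorems \ref{thm:main} and \ref{thm:min}.

\begin{lemma}\label{lem:imp}
Let $n\ge4$, $c\ge0$, $r\in\{1,2\}$ and $m=h-(n-1)c-r$. Suppose that $m\ge2c+2$ and
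\begin{equation}\label{eq:cond}
(m-1)\Bigl(c+\frac r{r+1}\Bigr)>m\Bigl(c+\frac1{n-2}\Bigr).
\end{equation}
Then no rule on $\cP_c$ satisfies quota and population monotonicity.
\end{lemma}

\begin{proof}
Suppose that $F$ satisfies both. Let $u$ be a large multiple of $m-1$, and let
\[
\cA=\{p\in\cP_c:\ p_1=mu,\ |p|=hu\}.
\]
On $\cA$ we have $q_i=p_i/u$, so $F_1=m$. For $j\ne1$, let $t_j$ be the threshold of Lemma~\ref{lem:threshold} for $a=c+1$ and this $m$, and let $\tau_j=\max\{t_j,cu\}$. By lower quota, $\tau_j<(c+1)u$. Relabel the states other than~1 so that $\tau_2\le\dots\le\tau_n$.

We claim that
\begin{equation}\label{eq:sum}
\tau_2+\dots+\tau_{r+2}>\bigl((r+1)c+r\bigr)u-n.
\end{equation}
Suppose not. Set $p_1=mu$, $p_j=\tau_j+1$ for $2\le j\le r+2$, and $p_j=cu+1$ for $j>r+2$. Then
\[
\sum_{j\ne1}p_j\le\bigl((n-1)c+r\bigr)u-1<(h-m)u.
\]
Increase $p_2$ until $|p|=hu$. The resulting profile lies in $\cA$. State~1 receives $m$ seats. By Lemma~\ref{lem:threshold}(i), states $2,\dots,r+2$ receive at least $c+1$ seats each. By quota, the others receive at least $c$ each. This makes at least $m+(n-1)c+r+1=h+1$ seats, which proves the claim.

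The $\tau_j$ are in increasing order, so the average of $\tau_3,\dots,\tau_n$ is at least the average of $\tau_2,\dots,\tau_{r+2}$. Hence
\begin{equation}\label{eq:avg}
\frac1{n-2}\sum_{j\ge3}\tau_j>\Bigl(c+\frac r{r+1}\Bigr)u-n.
\end{equation}
Also $\tau_2+\tau_3>(2c+1)u-n$. For $r=1$ this is \eqref{eq:sum}, and for $r=2$ it follows from \eqref{eq:sum} and $\tau_4<(c+1)u$. Therefore
\begin{equation}\label{eq:each}
\tau_j>\bigl(c+\tfrac12\bigr)u-n\qquad\text{for each } j\ge3.
\end{equation}
In particular, $\tau_j=t_j$ for $j\ge3$ when $u$ is large.

Let $v=mu/(m-1)+1$, which is an integer. Since $m\ge2c+2$, we have $c+\frac12>cm/(m-1)$. So, for large $u$, \eqref{eq:each} gives $t_j-1\ge cv+1$ for each $j\ge3$. Likewise, for large $u$, \eqref{eq:cond} and \eqref{eq:avg} give
\[
\sum_{j\ge3}(t_j-1)\ \ge\ \bigl((n-2)c+1\bigr)v\ \ge\ (n-2)(cv+1).
\]
We can therefore choose integers $p'_3,\dots,p'_n$ with $cv+1\le p'_j\le t_j-1$ and sum $((n-2)c+1)v$. Set $p'_1=(m-1)v$ and $p'_2=(c+r)v$. Then $|p'|=hv$, $p'\in\cP_c$ and $p'_1>mu$.

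By quota, $F_1(p')=m-1$ and $F_2(p')=c+r$. By Lemma~\ref{lem:threshold}(ii), $F_j(p')\le c$ for each $j\ge3$. At most $m-1+(n-1)c+r=h-1$ seats are assigned, a contradiction.
\end{proof}

We now construct the rules needed for the compatible cases.

\begin{lemma}\label{lem:pos}
If condition (c) of Theorem~\ref{thm:main} holds, some divisor rule satisfies quota.
\end{lemma}

\begin{proof}
For $n\le3$, use Lemma~\ref{lem:divisor}(ii). For $h=1$, every rule satisfies quota. Assume from now on that $n\ge4$ and $h\ge2$. Given $d$, let
\[
L(k)=\min\sum_{\ell=1}^{n-1}d_{b_\ell},\qquad
U(k)=\max\sum_{\ell=1}^{n-1}d_{b_\ell+1},
\]
where $b$ ranges over the vectors of $n-1$ non-negative integers with sum $k$. Let $a=F(p)$, and let $x$ be as in \eqref{eq:scale}.

If state $i$ violates lower quota, put $s=a_i+1$. Then $s\le q_i<h$, so $1\le s\le h-1$ and
\begin{equation}\label{eq:low}
(h-s)d_s\ge(h-s)x_i\ge s\sum_{j\ne i}x_j\ge s\sum_{j\ne i}d_{a_j}\ge sL(h-s+1).
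\end{equation}
If state $i$ violates upper quota, put $s=a_i$. Then $0<q_i\le s-1$, so $2\le s\le h$ and
\begin{equation}\label{eq:up}
\begin{split}
(h-s+1)d_s\le(h-s+1)x_i&\le(s-1)\sum_{j\ne i}x_j\\
&\le(s-1)\sum_{j\ne i}d_{a_j+1}\le(s-1)U(h-s).
\end{split}
\end{equation}
We use the following divisors. The values of $L$ and $U$ are obtained by listing the partitions of $k$ into at most $n-1$ parts.

\begin{center}\small
\begin{tabular}{cclll}
$n$&$h$&$d$&$L(2),\dots,L(h)$&$U(0),\dots,U(h-2)$\\\hline
$\ge4$&2&$(1,n)$&$2$&$n-1$\\
$4,5,6$&3&$(1,4,11)$&$2,3$&$n-1,\ n+2$\\
5&4&$(1,3,6,13)$&$2,3,4$&$4,6,9$\\
4&4&$(2,5,10,19)$&$4,6,9$&$6,9,14$\\
4&5&$(4,9,17,27,49)$&$8,12,17,22$&$12,17,25,35$\\
4&6&$(4,9,16,24,35,61)$&$8,12,17,22,27$&$12,17,24,32,43$
\end{tabular}
\end{center}

The next table compares the two ends of \eqref{eq:low} and of \eqref{eq:up}.

\begin{center}\footnotesize
\begin{tabular}{ccll}
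$n$&$h$&Ends of \eqref{eq:low}, $s=1,\dots,h-1$&Ends of \eqref{eq:up}, $s=2,\dots,h$\\\hline
$\ge4$&2&$1{<}2$&$n{>}n-1$\\
$4,5,6$&3&$2{<}3,\ 4{=}4$&$8{\ge}n+2,\ 11{>}2n-2$\\
5&4&$3{<}4,\ 6{=}6,\ 6{=}6$&$9{=}9,\ 12{=}12,\ 13{>}12$\\
4&4&$6{<}9,\ 10{<}12,\ 10{<}12$&$15{>}14,\ 20{>}18,\ 19{>}18$\\
4&5&$16{<}22,\ 27{<}34,\ 34{<}36,\ 27{<}32$&$36{>}35,\ 51{>}50,\ 54{>}51,\ 49{>}48$\\
4&6&$20{<}27,\ 36{<}44,\ 48{<}51,\ 48{=}48,\ 35{<}40$&$45{>}43,\ 64{=}64,\ 72{=}72,\ 70{>}68,\ 61{>}60$
\end{tabular}
\end{center}

Every strict comparison rules out the corresponding violation. When the two ends are equal, a violation requires equality throughout the chain. It remains to exclude these cases.

Suppose first that $h=3$ or $(n,h)=(5,4)$. Let $\rhd$ place all first seats above all other seats. In each case of equality, the states other than $i$ hold fewer than $n-1$ seats, so one of them, $j$, has $a_j=0$. Equality throughout \eqref{eq:low} would give $x_j=d_0=0$, which is impossible. Equality throughout \eqref{eq:up} would give $x_i=d_s$ and $x_j=d_1$. The selected pair $(i,s)$, with $s\ge2$, would then be tied with the unselected pair $(j,1)$, contrary to the choice of $\rhd$.

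Suppose finally that $(n,h)=(4,6)$, and take $\rhd$ from Example~\ref{ex:six}. For each $i$, the pair $(i,4)$ lies above exactly one of the three pairs $(j,1)$ with $j\ne i$, and $(i,3)$ lies above none of them.

Equality in \eqref{eq:low} occurs only for $s=4$, and $L(3)$ is attained only at $(1,1,1)$. The unselected pair $(i,4)$ would then be tied with three selected first seats. This is impossible, since it lies above one of them.

Equality in \eqref{eq:up} occurs only for $s\in\{3,4\}$. Up to order, $U(3)$ and $U(2)$ are attained only at $(3,0,0)$ and $(2,0,0)$. The selected pair $(i,s)$ would then be tied with two unselected first seats. This is impossible, since it lies above at most one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas \ref{lem:pos} and \ref{lem:divisor}(i) show that (c) implies (b), and (b) clearly implies (a). Suppose that (c) fails. If $n=4$, then $h\ge7$. Apply Lemma~\ref{lem:imp} with $c=0$ and $r=2$, so that $m=h-2\ge5$ and \eqref{eq:cond} reads $4(m-1)>3m$. Otherwise $n=5$ and $h\ge5$, or $n=6$ and $h\ge4$, or $n\ge7$ and $h\ge3$. Apply Lemma~\ref{lem:imp} with $c=0$ and $r=1$, so that $m=h-1\ge2$ and \eqref{eq:cond} reads $(n-4)(h-2)>2$. This holds in all three cases, so (a) fails.
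\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Take $r=2$, so that $m\ge6c+5$. Then $(m-1)(c+\frac23)-m(c+\frac12)=(m-6c-4)/6>0$. As $1/(n-2)\le1/2$, Lemma~\ref{lem:imp} applies.
\end{proof}

The last proof finds two profiles with nearly equal quotas at which state~1 receives numbers of seats that differ by at least $n-1$.

\begin{proof}[Proof of Theorem~\ref{thm:dev}]
Write $E=E(F)$ and $S=S(F)$. We may assume that $E+S<n-1$, so that $|F_i(p)-q_i(p)|<n-1$ always holds. Fix a positive integer $K$, and let $I=\{c+n+1,\dots,c+n+K\}$. Below, the constants in $O(\cdot)$ and the meaning of ``large $h$'' depend only on $n$, $c$ and $K$.

If $p_1\in\{h^2,h^2+1\}$ and all other populations are $O(h)$, then $|p|=h^2+O(h)$, and so
\begin{equation}\label{eq:approx}
q_j(p)=\frac{p_j}h+O(1/h)\qquad\text{for each } j\ne1.
\end{equation}
Let $\cA=\{p\in\cP_c:p_1=h^2\}$. Let $t_j(a,g)$ be the threshold of Lemma~\ref{lem:threshold} for state $j$, the integer $a$, and $m=h-g$.

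We first show that, for large $h$,
\begin{equation}\label{eq:range}
(a-n)h\le t_j(a,g)\le(a+n)h
\end{equation}
whenever $a\in I$ and $a+(n-2)(c+1)\le g\le(n-1)(c+n+K)$.

For the upper bound, a profile in the set defining $t_j(a,g)$ has $q_j<a+n-2$ and $q_1>h-g-n+1$. Thus $p_j=h^2q_j/q_1\le(a+n)h$ for large $h$.

For the lower bound, take $p_1=h^2$, $p_j=(a-n)h$, and $p_\ell=(c+1)h$ for every other state $\ell$. By \eqref{eq:approx}, this profile lies in $\cA$ for large $h$. Since $|p|>h^2$, every state $\ell\ne1$ has $q_\ell<p_\ell/h$. Hence $F_j<q_j+n-1<a$, and
\[
F_1>q_1-(n-1)>h-\bigl(a-1+(n-2)(c+1)\bigr)>h-g.
\]
The profile therefore belongs to the defining set, which proves \eqref{eq:range}.

Now take $(a_2,\dots,a_n)\in I^{n-1}$, and let $A=\sum_ja_j$. Since $n\ge3$, we have $n(n-2)\ge n-1$, and therefore
\[
A-n+1\ge a_j+(n-2)(c+n+1)-n+1\ge a_j+(n-2)(c+1).
\]
So \eqref{eq:range} applies to $t_j(a_j,g)$ for $A-n+1\le g\le A-1$. Define two profiles by
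\begin{align*}
p^+_1&=h^2,&p^+_j&=t_j(a_j,A-1)+1\quad(j\ne1),\\
p^-_1&=h^2+1,&p^-_j&=t_j(a_j,A-n+1)-1\quad(j\ne1).
\end{align*}
By \eqref{eq:approx} and \eqref{eq:range}, both lie in $\cP_c$ for large $h$.

If $F_1(p^+)\ge h-A+1$, Lemma~\ref{lem:threshold}(i) gives $F_j(p^+)\ge a_j$ for every $j\ne1$, and more than $h$ seats are assigned. So $F_1(p^+)\le h-A$. If $F_1(p^-)<h-A+n-1$, Lemma~\ref{lem:threshold}(ii) gives $F_j(p^-)\le a_j-1$ for every $j\ne1$, and fewer than $h$ seats are assigned. So $F_1(p^-)\ge h-A+n-1$. It follows that $q_1(p^-)-q_1(p^+)\ge n-1-E-S$. Using $q_1=h-\sum_{j\ne1}q_j$ and \eqref{eq:approx}, we obtain
\begin{equation}\label{eq:gap}
n-1-E-S\le\frac1h\sum_{j\ne1}\bigl[t_j(a_j,A-1)-t_j(a_j,A-n+1)\bigr]+O(1/h).
\end{equation}

We average \eqref{eq:gap} over $I^{n-1}$. Fix $j\ne1$ and choose a state $\ell\notin\{1,j\}$. Hold every coordinate but $a_\ell$ fixed, so that $A$ runs through $K$ consecutive integers. The bracket for state $j$ equals
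\[
\sum_{s=1}^{n-2}\bigl[t_j(a_j,A-s)-t_j(a_j,A-s-1)\bigr].
\]
For each $s$, the sum over $A$ telescopes, and it is at most $2nh$ by \eqref{eq:range}. The average of the bracket is thus at most $2n(n-2)h/K$. Consequently,
\[
n-1-E-S\le\frac{2n(n-1)(n-2)}K+O(1/h).
\]
Choose $K$ so that the first term is at most $\varepsilon/2$, and then take $h$ large.
\end{proof}

\end{document}
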